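# Metrically universal groups beyond the abelian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doucha constructed a separable abelian group with an invariant metric that contains every such group isometrically. He also showed that no separable group does the same for all separable groups with bi-invariant metrics. We show that commutativity can be weakened to an asymptotic condition, and that this condition holds for every bi-invariant metric on every solvable group. In particular, one separable group contains isometric copies of all separable solvable groups with bi-invariant metrics, with no bound on diameter or derived length. We also characterize the classes of such metric groups that embed in a single separable one. Finally, we show that the nilpotent groups of a fixed class at least 2, and the solvable groups of a fixed derived length at least 2, have no universal member of their own.

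## 1. Introduction

A *normed group* is a group with a bi-invariant metric $d$, and we write $\|g\|=d(g,1)$. An *embedding* is an isometric homomorphism. A *host* for a class of normed groups is a separable normed group into which every member of the class embeds.

### Previous results

Shkarin [9] and Niemiec [7] constructed a universal member of the class of separable abelian normed groups in which $\|g^m\|/m\to0$ for all $g$. See [3] for recent work on their groups. Answering a question of Shkarin, Doucha removed this restriction.

> **Theorem** (Doucha [4]). The class of separable abelian normed groups has an abelian host.

For nonabelian groups, the best results known to us are the following.

> **Theorem** (Doucha [5]). For $0<K<\infty$, the separable normed groups of diameter at most $K$ have a host of diameter $K$. The class of all separable normed groups has no host.

These results leave open the case of natural classes that are neither abelian nor bounded, such as the nilpotent and the solvable groups.

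### New results

Let $F_n$ be the free group on $x_1,\dots,x_n$, and let $|w|$ be the usual word length. For $a\in G^n$, let $w(a)$ be the value of $w\in F_n$ at $a$. We write $G'$ for the commutator subgroup of $G$.

**Definition.** A normed group $G$ is *asymptotically abelian* if, for every $n$ and every $a\in G^n$,
$$\|w(a)\|=o(|w|)\qquad\text{as }|w|\to\infty,\ w\in F_n'.$$
For $C\in[0,\infty]$, let $\mathcal A_C$ be the class of separable asymptotically abelian normed groups $G$ with $\|g\|\le C$ for all $g\in G'$.

Thus $\mathcal A_0$ is the class of separable abelian normed groups, and $\mathcal A_\infty$ is the class of all separable asymptotically abelian ones.

Call $U$ *approximately ultrahomogeneous* if, for every finite $S\subset U$, every embedding $\iota:\langle S\rangle\to U$ and every $\varepsilon>0$, some isometric automorphism of $U$ is within $\varepsilon$ of $\iota$ on $S$.

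**Theorem A.** For every $C\in[0,\infty]$, the class $\mathcal A_C$ has a complete host $\mathbb U_C$ that belongs to $\mathcal A_C$. For $C\in\{0,\infty\}$ it can be chosen approximately ultrahomogeneous, and it is then unique up to isometric isomorphism.

The existence statement for $C=0$ is the main theorem of [4]. The next theorem shows how much the case $C=\infty$ covers.

**Theorem B.** The following normed groups are asymptotically abelian, so they embed in $\mathbb U_\infty$ whenever they are separable:

1. every group whose finitely generated subgroups are virtually solvable, with any bi-invariant metric;
2. every group that is amenable as a discrete group and has torsion abelianization, with any bi-invariant metric;
3. every bounded normed group, and $(G,d^\theta)$ for every normed group $(G,d)$ and every $0<\theta<1$.

By [5], one cannot take $\theta=1$ in (3). Part (1) cannot be obtained by multiplying the previously known universal groups. For example, $\bigoplus_{\mathbb N}S_3$ with the Hamming metric is metabelian, and its commutators have unbounded norm.

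We also determine exactly when a host exists. The *type* of $a\in G^n$ is the function $\operatorname{tp}(a):w\mapsto\|w(a)\|$ on $F_n$. Following [4, 5], put
$$D(p,q)=\sup_{w\ne1}\frac{|p(w)-q(w)|}{|w|}.$$

**Theorem C.** A class of separable normed groups has a host if and only if, for every $n$, the set of types of $n$-tuples in its members is $D$-separable.

The last theorem shows that one has to leave the nilpotent or solvable variety under consideration.

**Theorem D.**

1. The bi-invariant metrics with values in $\{0,1,2\}$ on the discrete Heisenberg group have no nilpotent host.
2. For each $\ell\ge2$ there is a finitely generated group of derived length $\ell$ whose bi-invariant metrics with values in $\{0,1,2\}$ have no host of derived length at most $\ell$.

**Corollary E.** Let $\Gamma$ be a linear group over any field. The separable normed groups that are abstractly isomorphic to subgroups of $\Gamma$ have a host if and only if $\Gamma$ has no nonabelian free subgroup.

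### Sources of the methods

The distance $D$, its use as an obstruction (the easy direction of Theorem C), and the construction of embeddings from Cauchy sequences of tuples are due to Doucha [4, 5]. Section 4 follows the pattern of metric Fraïssé theory [1]. Lemma 3.1 is an approximate version of Slutsky's amalgamation theorem [10]. A version for comparable finitely generated metrics appears in [5]. We give a direct proof of the general statement.

For nilpotent groups, Theorem B(1) also follows from [2, Theorem 5.H], which says that the commutator subgroup of a finitely generated nilpotent group is bounded in every bi-invariant metric. Groups with this local boundedness property are studied in [6]. Our proof for solvable groups does not need boundedness.

The proofs of Theorems A–D are self-contained apart from textbook facts.

## 2. Types

A *pseudonorm* on $G$ is a function $p:G\to[0,\infty)$ satisfying
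$$p(1)=0,\qquad p(g^{-1})=p(hgh^{-1})=p(g),\qquad p(gh)\le p(g)+p(h).$$
It defines a bi-invariant pseudometric $d(g,h)=p(g^{-1}h)$. Types and the property of being asymptotically abelian are defined for pseudonorms in the same way. With $[g,h]=ghg^{-1}h^{-1}$, we have
$$d(gg',hh')\le d(g,h)+d(g',h'),\qquad p([g,h])\le2\min\{p(g),p(h)\}.$$
The first inequality gives, for tuples in the same group,
$$D(\operatorname{tp}a,\operatorname{tp}b)\le\max_i d(a_i,b_i).\tag{2.1}$$
We allow empty tuples, for which $D=0$.

If $N$ is a normal subgroup, then $gN\mapsto\operatorname{dist}(g,N)$ is a pseudonorm on $G/N$, called the quotient pseudonorm. The maximum of two pseudonorms is a pseudonorm. If $r\le p$ are pseudonorms and $0\le C<\infty$, then $\min(p,r+C)$ is a pseudonorm.

For a pseudonorm $p$, put
$$\tau_p(g)=\lim_{m\to\infty}p(g^m)/m.$$
The limit exists by subadditivity, and $\tau_p\le p$.

Let $\mathcal P_n$ be the set of pseudonorms $p$ on $F_n$ with $p(w)=o(|w|)$ on $F_n'$. Write $\bar w\in\mathbb Z^n$ for the image of $w$ in the abelianization. Balls in $F_n$ are finite, so a function that is $o(|w|)$ has maximum $o(L)$ over words of length at most $L$.

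**Lemma 2.1.** If $p\in\mathcal P_n$, there is a seminorm $\sigma$ on $\mathbb R^n$ such that $\tau_p(w)=\sigma(\bar w)$ and
$$p(w)-\tau_p(w)=o(|w|)\quad\text{on all of }F_n.$$
Moreover, $\mathcal P_n$ is $D$-separable.

*Proof.* For $v\in\mathbb Z^n$, put $s(v)=x_1^{v_1}\cdots x_n^{v_n}$ and $\varphi(v)=p(s(v))$. The word $w\,s(\bar w)^{-1}$ lies in $F_n'$ and has length at most $2|w|$. Hence
$$p(w)=\varphi(\bar w)+o(|w|).\tag{2.2}$$
Applying (2.2) to the powers of $w$ shows that $\tau_p(w)=\sigma(\bar w)$, where $\sigma(v)=\lim_m\varphi(mv)/m$. Applying it to $s(mv)s(mv')$ shows that $\sigma$ is subadditive. Also $\sigma(kv)=|k|\sigma(v)$ for $k\in\mathbb Z$.

Both $\varphi$ and $\sigma$ are $M$-Lipschitz for the norm $|\cdot|_1$, where $M=\max_ip(x_i)$. So $\sigma$ extends, by homogeneity and continuity, to a seminorm on $\mathbb R^n$.

Fix an integer $k\ge1$. Let $v\in\mathbb Z^n$ have $|v|_1=L\ge k$, and put $m=\lfloor L/k\rfloor$. Round the coordinates of $v/m$ towards zero to obtain $y\in\mathbb Z^n$. Then $|v-my|_1\le nL/k$ and $|y|_1\le2k$. There are only finitely many such $y$, so
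$$|\varphi(v)-\sigma(v)|\le \frac{2MnL}{k}+|\varphi(my)-m\sigma(y)|=\frac{2MnL}{k}+o(L).$$
Since $k$ is arbitrary, this and (2.2) give $p-\tau_p=o(|w|)$.

Finally, $p\mapsto(p(w)/|w|)_{w\ne1}$ is an isometry from $(\mathcal P_n,D)$ into $\ell^\infty(F_n\setminus\{1\})$. Each function in its image is the sum of an element of $c_0(F_n\setminus\{1\})$ and a function $\sigma(\bar w)/|w|$. The space $c_0$ is separable. So is the space of seminorms on $\mathbb R^n$ under uniform convergence on the unit ball. Since $|\bar w|_1\le|w|$, the image is separable. ∎

## 3. Amalgamation

**Lemma 3.1.** Let $G,H$ be pseudonormed groups, and let $a\in G^k$ and $b\in H^k$ satisfy $D(\operatorname{tp}a,\operatorname{tp}b)\le\varepsilon$. Then $G*H$ has a pseudonorm that extends the two given ones and satisfies $d(a_i,b_i)\le\varepsilon$ for all $i$.

*Proof.* **Step 1: a pseudometric on letters.** On $X=G\sqcup H$, let $\delta$ be the given pseudometric on each of the two groups. For $g\in G$ and $h\in H$, put
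$$\delta(g,h)=\delta(h,g)=\inf_{w\in F_k}\big(d(g,w(a))+\varepsilon|w|+d(w(b),h)\big).$$
The hypothesis gives
$$\big|d(w(a),w'(a))-d(w(b),w'(b))\big|\le\varepsilon|w|+\varepsilon|w'|.$$
Therefore $d(g,g')\le\delta(g,h)+\delta(h,g')$, and likewise with $G$ and $H$ exchanged. The other cases of the triangle inequality are immediate. Thus $\delta$ is a pseudometric, with $\delta(1_G,1_H)=0$ and $\delta(a_i,b_i)\le\varepsilon$.

Until Step 3, we write a product $xy$ only when $x$ and $y$ lie in the same group. Inverting and multiplying the words $w$ in the definition of $\delta$ gives
$$\delta(x^{-1},y^{-1})=\delta(x,y),\qquad \delta(xx',yy')\le\delta(x,y)+\delta(x',y').\tag{3.1}$$

**Step 2: a function on strings.** Consider nonempty finite strings of letters from $X$. A *move* chooses two adjacent letters $x,y$ of a string, and two elements $u,v$ lying in a common group. It replaces $x,y$ by the single letter $uv$, at *cost* $\delta(x,u)+\delta(y,v)$.

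Define $f(x)=\|x\|=\delta(x,1_G)$ on single letters. On longer strings, define recursively
$$f(W)=\inf\{\text{cost}+f(\text{result})\},$$
where the infimum is over all moves on $W$. We claim that, for possibly empty strings $A,B$:

- **(i)** $|f(A,x,B)-f(A,y,B)|\le\delta(x,y)$;
- **(ii)** $f(A,x,y,B)=f(A,xy,B)$;
- **(iii)** $|f(A,xy,z,B)-f(A,x,y'z,B)|\le\delta(y,y')$.

We prove these together, in this order, by induction on the length of the longest string involved. For length one only (i) is relevant, and it is clear.

*Proof of (i).* Apply the same move to both strings. Either the results agree and the costs differ by at most $\delta(x,y)$, or the costs agree and induction applies to the results.

*Proof of (ii).* A move of cost zero gives $\le$. For the converse, take a move on $(A,x,y,B)$ using $u,v$, with cost $\gamma$ and result $V$. We show that $f(A,xy,B)\le\gamma+f(V)$.

- If the move acts on $x,y$, use (3.1) and (i).
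- If it involves neither $x$ nor $y$, apply the same move to $(A,xy,B)$ and use (ii) inductively.
- If $B=(z,B')$ and it acts on $y,z$, then (i) and (iii) for shorter strings give
$$f(A,xy,z,B')\le\delta(z,v)+f(A,xy,v,B')\le\gamma+f(A,x,uv,B').$$
- If $A=(A',t)$ and it acts on $t,x$, then similarly
$$f(A',t,xy,B)\le\delta(t,u)+f(A',u,xy,B)\le\gamma+f(A',uv,y,B).$$

*Proof of (iii).* If $y$ and $y'$ lie in the same group, this follows from (ii) and (i). Suppose they lie in different groups, and put
$$W=(A,xy,z,B),\qquad W'=(A,x,y'z,B).$$
The substitution $(x,y,y',z)\mapsto(xy,y^{-1},y'^{-1},y'z)$ exchanges $W$ and $W'$. It therefore suffices to show that
$$f(W)\le\delta(y,y')+\gamma+f(V)$$
for every move on $W'$ using $u,v$, with cost $\gamma$ and result $V$.

Let $y_0$ be whichever of $y,y'$ lies in the group of $u,v$. Then
$$\delta(y,y_0)+\delta(y_0,y')=\delta(y,y').\tag{3.2}$$
We choose a move on $W$ in each case, estimating its cost by (3.1).

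- If the given move involves neither displayed letter, use the same move and apply (iii) inductively.
- If it acts on $x,y'z$, use $uy_0,\ y_0^{-1}v$ at the same position. The result is $V$, and the cost is at most $\gamma+\delta(y,y_0)+\delta(y',y_0)$.
- If $B=(t,B')$ and it acts on $y'z,t$, use $y_0^{-1}u,\ v$. The cost is at most $\gamma+\delta(y',y_0)$. By induction, the result satisfies
$$f(A,xy,y_0^{-1}uv,B')\le\delta(y,y_0)+f(A,x,uv,B').$$
- If $A=(A',t)$ and it acts on $t,x$, use $u,\ vy_0$. The cost is at most $\gamma+\delta(y,y_0)$. By induction, the result satisfies
$$f(A',uvy_0,z,B)\le\delta(y_0,y')+f(A',uv,y'z,B).$$

Together with (3.2), these estimates prove (iii).

**Step 3: the pseudonorm.** As a semigroup, $G*H$ is presented by the generating set $X$, the multiplication tables of $G$ and $H$, and the relation $1_G=1_H$. By (i) and (ii), $f$ descends to a function on $G*H$. Put
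$$N(g)=\sup_{\alpha,\beta\in G*H}|f(\alpha g\beta)-f(\alpha\beta)|.$$
This function is symmetric, subadditive and conjugation invariant, and $N(1)=0$. By (i), $N(x^{-1}y)\le\delta(x,y)$ for $x,y\in X$. In particular, $N$ is finite, $N(a_i^{-1}b_i)\le\varepsilon$, and $N(x)\le\|x\|$ on $X$. Taking $\alpha=\beta=1$ gives $N(x)\ge\|x\|$ on $X$. ∎

The amalgam just constructed need not be asymptotically abelian. To repair this, we carry along a second pseudonorm.

A *paired group* is a triple $(G,p,r)$, where $r\le p$ are pseudonorms on $G$. Metric notions always refer to $p$, and embeddings must preserve both pseudonorms. The *paired type* $\operatorname{Tp}(a)$ consists of the two types of $a$. The distance $D$ between paired types is the maximum of the two distances. Inequality (2.1) remains true for paired types.

An *amalgamation class* is a nonempty isomorphism-closed class $\mathcal K$ of countable paired groups with the following property. Whenever $G,H\in\mathcal K$, $a\in G^k$, $b\in H^k$ and $D(\operatorname{Tp}a,\operatorname{Tp}b)\le\varepsilon$, the group $G*H$ has a paired structure in $\mathcal K$ that extends both given structures and satisfies $d(a_i,b_i)\le\varepsilon$ for all $i$.

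Let $\mathcal K_C$ be the class of countable paired groups in which $r$ vanishes on the commutator subgroup and:

- if $C<\infty$, then $p\le r+C$;
- if $C=\infty$, then $r=\tau_r$ and $p-r$ is bounded.

Note that $r=p$ in $\mathcal K_0$, and $r=\tau_p$ in $\mathcal K_\infty$.

**Lemma 3.2.** Each $\mathcal K_C$ is an amalgamation class.

*Proof.* Take $G,H,a,b,\varepsilon$ as above. Let $N$ be the pseudonorm on $G*H$ that Lemma 3.1 gives for the pseudonorms $p$. On $G\times H$, define
$$R(g,h)=\inf_{w\in F_k}\big(r(g\,w(a))+\varepsilon|w|+r(h\,w(b)^{-1})\big).$$
Both pseudonorms $r$ factor through abelianizations, so $R$ is a pseudonorm vanishing on the commutator subgroup. For every $w$,
$$r(g)\le r(g\,w(a))+r(w(a))\le r(g\,w(a))+\varepsilon|w|+r(w(b)).$$
Hence $R(g,1)=r(g)$, and similarly $R(1,h)=r(h)$. Taking $w=x_i$ gives $R(a_i^{-1},b_i)\le\varepsilon$. Pull $R$ back to $G*H$.

If $C<\infty$, put $C'=C$. If $C=\infty$, let $C'$ be a finite bound for $p-r$ on $G$ and $H$, and replace $R$ by $\tau_R$. The latter is a pseudonorm because $R$ factors through an abelian group. It is at most $R$, and it still extends both pseudonorms $r$.

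Now set
$$P=\min\big(\max(N,R),\,R+C'\big).$$
This is a pseudonorm with $R\le P\le R+C'$ and $P(a_i^{-1}b_i)\le\varepsilon$. On $G$ and on $H$ it equals $\min(p,r+C')=p$. Thus $(G*H,P,R)$ is the required amalgam. ∎

## 4. Proofs of Theorems A and C

For a paired type $q$ on $F_n$ and $k\le n$, let $q|k$ be its restriction to $F_k$. Restriction does not increase $D$.

**Proposition 4.1.** Let $\mathcal K$ be an amalgamation class, and let $T_n$ be the set of paired types of $n$-tuples in its members. For each $n$, let $S_n$ be a separable subset of the $D$-closure $\overline{T_n}$. Then there is a complete separable paired group $U$, with $p$ a norm, whose paired $n$-types all lie in $\overline{T_n}$ and which has the following property.

> **(E)** If $q\in S_n$, $0\le k\le n$, $u\in U^k$, $\operatorname{Tp}(u)=q|k$ and $\varepsilon>0$, then there is $v\in U^n$ with $\operatorname{Tp}(v)=q$ and $d(u_i,v_i)<\varepsilon$ for $i\le k$.

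Every separable paired group, with $p$ a norm and with all paired $n$-types in $S_n$, embeds in $U$.

*Proof.* Choose a countable set $Q_n\subset T_n$ whose closure contains $S_n$. We build an increasing chain in $\mathcal K$ whose union $U_0$ has the following property.

> $(*)$ If $q\in Q_n$, $k\le n$, $u\in U_0^k$, and $\eta>D(\operatorname{Tp}u,q|k)$ is rational, then some $v\in U_0^n$ has paired type $q$ and satisfies $d(u_i,v_i)\le\eta$ for $i\le k$.

To meet one such requirement, amalgamate the current group with a member of $\mathcal K$ that realizes $q$. Each group in the chain gives rise to countably many requirements, so a diagonal enumeration meets them all.

Let $U$ be the completion of $U_0/\{p=0\}$. The group operations extend to $U$ by bi-invariance, and $r$ extends because it is 1-Lipschitz. By (2.1), all paired $n$-types in $U$ lie in $\overline{T_n}$.

To prove (E), fix a positive rational $\eta<\varepsilon/7$. Choose $q_m\in Q_n$ with $D(q_m,q)<2^{-m}\eta$ for $m\ge0$. Choose $u'\in U_0^k$ within $\eta$ of $u$ in each coordinate. Then $D(\operatorname{Tp}u',q_0|k)<2\eta$. By $(*)$, there is a tuple $v^0$ of paired type $q_0$ whose first $k$ entries are within $2\eta$ of those of $u'$.

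Using $(*)$ with $k=n$, choose successively $v^{m+1}$ of paired type $q_{m+1}$ within $2^{1-m}\eta$ of $v^m$. The tuples $v^m$ converge to a tuple $v$ of paired type $q$, and $d(u_i,v_i)\le7\eta<\varepsilon$ for $i\le k$.

For the last assertion, let $g_1,g_2,\dots$ be dense in the given group. By (E), choose successively $v^n\in U^n$ with
$$\operatorname{Tp}(v^n)=\operatorname{Tp}(g_1,\dots,g_n),\qquad d(v_i^n,v_i^{n+1})<2^{-n}\quad(i\le n).$$
Put $v_i=\lim_nv_i^n$. By (2.1), $(v_1,\dots,v_n)$ and $(g_1,\dots,g_n)$ have the same paired type for every $n$. Thus $g_i\mapsto v_i$ defines an embedding of a dense subgroup. It extends to the whole group because $U$ is complete. ∎

**Proof of Theorem C.** If $U$ is a host, then the types in question lie in the image of the separable space $U^n$ under the map $\operatorname{tp}$. This map is Lipschitz by (2.1), so they form a separable set.

Conversely, the countable paired groups with $r=0$ form an amalgamation class by Lemma 3.1. Apply Proposition 4.1, with $S_n$ the set of pairs $(p,0)$ such that $p$ is the type of an $n$-tuple in a member of the given class. ∎

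**Proof of Theorem A.** Let $T_n$ be the set of paired $n$-types in $\mathcal K_C$. Both components of such a paired type are bounded on $F_n'$. So $T_n\subset\mathcal P_n\times\mathcal P_n$, and $T_n$ is separable by Lemma 2.1. Apply Proposition 4.1 with $S_n=\overline{T_n}$, and let $\mathbb U_C$ be the resulting group with its norm $p$.

*The case $C<\infty$.* The conditions $r|_{F_n'}=0$ and $p\le r+C$ pass to limits, so $\mathbb U_C\in\mathcal A_C$.

Given $G\in\mathcal A_C$, put $r(g)=\operatorname{dist}(g,G')$. Then $r$ vanishes on $G'$ and $r\le\|\cdot\|\le r+C$. Every finitely generated subgroup of $G$, with the restrictions of these two pseudonorms, belongs to $\mathcal K_C$. Hence $G$ embeds in $\mathbb U_C$.

*The case $C=\infty$.* We claim that
$$\overline{T_n}=\{(p,\tau_p):p\in\mathcal P_n\}.\tag{4.1}$$
The right side contains $T_n$. It is closed, because $\mathcal P_n$ is $D$-closed and $|\tau_p(w)-\tau_q(w)|\le D(p,q)|w|$.

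Conversely, let $p\in\mathcal P_n$ and put $p_j=\min(p,\tau_p+j)$. By Lemma 2.1, $(F_n,p_j,\tau_p)\in\mathcal K_\infty$. We have $0\le p-p_j\le p-\tau_p=o(|w|)$, and $p_j=p$ on any given ball once $j$ is large. Hence $D(p,p_j)\to0$, which proves (4.1).

It follows that $\mathbb U_\infty\in\mathcal A_\infty$. If $(G,p)\in\mathcal A_\infty$, then Lemma 2.1, applied to pairs of elements, shows that $\tau_p$ is a pseudonorm on $G$. By (4.1) and Proposition 4.1, $(G,p,\tau_p)$ embeds in $\mathbb U_\infty$.

*Homogeneity and uniqueness.* Let $C\in\{0,\infty\}$. Then $r$ is determined by $p$. So (E) is a statement about ordinary types, in which $q$ ranges over all types realized in members of $\mathcal A_C$.

Let $U,V$ be complete members of $\mathcal A_C$ satisfying (E). Let $u\in U^k$ and $v\in V^k$ have the same type, and let $\varepsilon>0$. Starting from $u^0=u$ and $v^0=v$, we construct tuples $u^m,v^m$ of length $k+m$ and of the same type.

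For odd $m$, append a prescribed element of $U$ to $u^{m-1}$ to get $u^m$. Then use (E) in $V$ to find $v^m$ of the same type, whose first $k+m-1$ entries are within $2^{-m-1}\varepsilon$ of those of $v^{m-1}$. For even $m$, exchange the roles of $U$ and $V$. Fix countable dense subsets of $U$ and $V$, and prescribe each of their elements infinitely often.

The coordinatewise limits are dense sequences in $U$ and $V$ whose initial segments have equal types. They define an isometric isomorphism $\psi:U\to V$ with $d(\psi(u_i),v_i)<\varepsilon$ for $i\le k$.

Taking $U=V=\mathbb U_C$ proves approximate ultrahomogeneity. Any approximately ultrahomogeneous host of $\mathcal A_C$ satisfies (E): realize $q$ somewhere in it, and move the first $k$ entries close to $u$ by an automorphism. Taking $k=0$ above therefore proves uniqueness. ∎

## 5. Solvable groups are asymptotically abelian

**Lemma 5.1.** Let $G$ be a pseudonormed group that is amenable as a discrete group. Suppose each of $c_1,\dots,c_k\in G$ has a positive power in $G'$. Then $\|w(c)\|=o(|w|)$ on all of $F_k$.

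*Proof.* For each $i$, fix a relation
$$c_i^{m_i}\prod_j[g_{ij},h_{ij}]=1,\qquad m_i\ge1.$$
Let $E$ be the finite set consisting of all $c_i,g_{ij},h_{ij}$ and their inverses. Given $\eta>0$, choose a finite nonempty Følner set $\Phi$ with $|s\Phi\mathbin{\triangle}\Phi|\le\eta|\Phi|$ for all $s\in E$. Put
$$f(x)=\frac1{|\Phi|}\sum_{y\in\Phi}\|xy\|,\qquad \Delta_s(x)=f(xs)-f(x).$$
Then $|f(x)-\|x\||\le R$, where $R=\max_{y\in\Phi}\|y\|$.

For $s\in E$, the function $|\Phi|\Delta_s$ is a signed sum of the 1-Lipschitz functions $x\mapsto\|xy\|$ over $y\in s\Phi\mathbin{\triangle}\Phi$. Hence $\Delta_s$ is $\eta$-Lipschitz. Since $\Delta_{s^{-1}}(x)=-\Delta_s(xs^{-1})$, it follows that
$$\Delta_s(x)+\Delta_{s^{-1}}(x)=O(\eta).$$
Here and below, the implied constants do not depend on $x$, $\eta$ or $\Phi$.

Write the $i$-th relation as $s_1\cdots s_t=1$ with $s_j\in E$. Telescoping gives
$$0=\sum_j\Delta_{s_j}(xs_1\cdots s_{j-1})=\sum_j\Delta_{s_j}(x)+O(\eta)=m_i\Delta_{c_i}(x)+O(\eta).$$
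Thus $|\Delta_{c_i^{\pm1}}(x)|\le M\eta$ for all $x$ and $i$, with $M$ independent of $\eta$. Telescoping along $w$ now gives $\|w(c)\|\le2R+M\eta|w|$. Hence $\limsup\|w(c)\|/|w|\le M\eta$, and $\eta$ is arbitrary. ∎

For a pseudonormed group $G$, define
$$\kappa(g)=\sup_{h\in G}\|[g,h]\|=\sup_{h\in G}d(gh,hg).$$
This is a pseudonorm that vanishes on the center and satisfies $\kappa\le2\|\cdot\|$. For a generating tuple $a\in G^n$, consider the condition
$$\kappa(w(a))=o(|w|)\quad\text{on all of }F_n.\tag{K}$$

**Lemma 5.2.** A finitely generated amenable pseudonormed group satisfying (K) is asymptotically abelian.

*Proof.* It suffices to check the definition for the generating tuple $a$. Indeed, substituting fixed words for the variables preserves commutator subgroups, and increases length by at most a constant factor.

Fix $\varepsilon>0$. By (K), choose $L\ge1$ such that $\kappa(v(a))\le\varepsilon L$ whenever $|v|\le L$. Cut $w\in F_n'$ into $t=\lceil|w|/L\rceil$ blocks of length at most $L$. In $F_n$, write the $j$-th block as
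$$c_j\,x_1^{k_{j1}}\cdots x_n^{k_{jn}},\qquad c_j\in F_n',\quad |c_j|\le2L,\quad |k_{ji}|\le L.$$

Evaluate at $a$, and move each of the $tn$ factors $a_i^{k_{ji}}$ to the right end of the product, in order of increasing $i$. Moving a factor $g$ across any product changes the element by at most $\kappa(g)$. The moved factors cancel, because $\sum_jk_{ji}=0$ for every $i$. Hence
$$\|w(a)\|\le tn\varepsilon L+\|c_1(a)\cdots c_t(a)\|.$$
The elements $c_j(a)$ range over a fixed finite subset of $G'$, so the last term is $o(t)$ by Lemma 5.1. Therefore $\limsup\|w(a)\|/|w|\le n\varepsilon$ on $F_n'$. ∎

**Proposition 5.3.** Every pseudonorm on a finitely generated virtually solvable group $G$ satisfies (K) for every generating tuple. Consequently it is asymptotically abelian.

*Proof.* Virtually solvable groups are amenable, so the second assertion follows from the first by Lemma 5.2.

Let $S$ be a solvable normal subgroup of finite index. We induct on its derived length $\ell$. If $\ell=0$, then $G$ is finite and (K) is trivial. Otherwise, let $A=S^{(\ell-1)}$. This is an abelian normal subgroup of $G$, and by induction both assertions hold for *every* pseudonorm on $G/A$. Let $a\in G^n$ generate $G$.

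*Reduction to central $A$.* Regard $A$ as a $\mathbb ZG$-module. The augmentation ideal of $\mathbb ZG$ is $\sum_i(a_i-1)\mathbb ZG$. So every element of $B=[G,A]$ has the form $\prod_i[a_i,b_i]$ with $b_i\in A$. (This is a standard device; see [8].)

The norm on $B$ is therefore at most $\beta=2\sum_i\|a_i\|$. Passing to $G/B$ with the quotient pseudonorm changes $\kappa$ by at most $\beta$, and it does not change the group $G/A$. We may thus assume that $A$ is central.

*Words in $F_n'$.* Now $\kappa$ vanishes on $A$, so it is a pseudonorm on $G/A$. By induction it is asymptotically abelian, which means that
$$\kappa(c(a))=o(|c|)\quad\text{on }F_n'.\tag{5.1}$$

*Powers of a generator.* Fix $i$ and $\varepsilon>0$. By (K) for the quotient pseudonorm on $G/A$, there is $L\ge1$ such that $v=a_i^L$ satisfies
$$\operatorname{dist}([v,g],A)<\varepsilon L\quad\text{for all }g\in G.$$
Given $g$, choose $z\in A$ with $d(vgv^{-1},zg)<\varepsilon L$. Since $z$ is central, taking $k$-th powers and iterating the conjugation give, respectively,
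$$d(vg^kv^{-1},z^kg^k)\le k\varepsilon L,\qquad d(v^kgv^{-k},z^kg)\le k\varepsilon L.$$
The first inequality gives
$$\|z^k\|\le k\varepsilon L+\|[v,g^k]\|\le k\varepsilon L+2\|v\|.$$
The second then gives $\|[v^k,g]\|\le2k\varepsilon L+2\|v\|$. This bound does not depend on $g$, so
$$\kappa(a_i^{kL})\le2k\varepsilon L+2\|v\|\qquad(k\ge1).$$
Hence $\tau_\kappa(a_i)\le2\varepsilon$. As $\varepsilon$ is arbitrary,
$$\kappa(a_i^m)=o(|m|).\tag{5.2}$$

Every $w\in F_n$ equals $c\,x_1^{m_1}\cdots x_n^{m_n}$ with $c\in F_n'$, $|c|\le2|w|$ and $|m_i|\le|w|$. So (5.1) and (5.2) give (K). ∎

**Proof of Theorem B.** Being asymptotically abelian is a condition on finitely generated subgroups, so (1) follows from Proposition 5.3. Part (2) follows from Lemma 5.1. In (3), the bounded case is immediate, and the other case follows from $\|w(a)\|^\theta\le(|w|\max_i\|a_i\|)^\theta$. ∎

**Proof of Corollary E.** The Tits alternative [11] says that a finitely generated linear group is virtually solvable or contains $F_2$. If $\Gamma$ contains no $F_2$, then $\mathbb U_\infty$ is a host by Theorems A and B.

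For the converse, recall from [5] that the class of all separable normed groups has no host. By Theorem C, the set of pseudonorms on $F_n$ is not $D$-separable for some $n$. Norms are $D$-dense in this set, as one sees by adding a small positive constant at every nonidentity element. So the normed groups with underlying group $F_n$ have no host, again by Theorem C. If $\Gamma$ contains $F_2$, then it contains $F_n$. ∎

## 6. Proof of Theorem D

Let $\Gamma$ have a fixed finite generating set $S$. For homomorphisms $\alpha,\beta$ from $\Gamma$ to a pseudonormed group, put
$$\rho(\alpha,\beta)=\max_{s\in S}d(\alpha(s),\beta(s)).$$

**Lemma 6.1.** Let $K$ be a separable normed group, and let $(w_m)$ be a sequence in $\Gamma$ that meets infinitely many conjugacy classes. Suppose there is $\Lambda$ such that
$$d(\alpha(w_m),\beta(w_m))\le\Lambda\rho(\alpha,\beta)$$
for all $m$ and all homomorphisms $\alpha,\beta:\Gamma\to K$. Then there is a $\{0,1,2\}$-valued norm $p$ on $\Gamma$ such that $(\Gamma,p)$ does not embed in $K$.

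*Proof.* Let $C_m$ be the set of conjugates of $w_m^{\pm1}$. After passing to a subsequence, these sets are pairwise disjoint and do not contain $1$. For $I\subset\mathbb N$, let $p_I$ equal $0$ at the identity, $2$ on $\bigcup_{m\in I}C_m$, and $1$ elsewhere. This is a conjugation-invariant norm.

Suppose each $(\Gamma,p_I)$ has an embedding $\alpha_I$ into $K$. For $I\ne J$, taking $m\in I\mathbin{\triangle}J$ gives $1\le\Lambda\rho(\alpha_I,\alpha_J)$. Then $K^S$ contains an uncountable uniformly separated set, contradicting separability. ∎

### The nilpotent case

Let $\Gamma=\langle x,y\rangle$ be the Heisenberg group, and let $w_m=[x,y]^m$. These are distinct central elements.

Let $K$ be nilpotent of class at most $c$, let $\alpha,\beta:\Gamma\to K$ be homomorphisms, and write $\rho=\rho(\alpha,\beta)$. Put
$$T=\{\alpha(x),\alpha(y),\beta(x),\beta(y)\},\qquad K_0=\langle T\rangle,$$
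$$u_1=\alpha(x)^{-1}\beta(x),\qquad u_2=\alpha(y)^{-1}\beta(y).$$
Let $N_0$ be the normal closure of $u_1,u_2$ in $K_0$, and let $N_{j+1}=[N_j,K_0]$. Then $N_c=1$.

By induction, $N_j$ is the normal closure of the left-normed commutators $[u_i,t_1,\dots,t_j]$ with $t_1,\dots,t_j\in T$. There are at most $2\cdot4^j$ of these. They generate $N_j/N_{j+1}$, because this group is central in $K_0/N_{j+1}$. For $j\ge1$ and $k\in\mathbb Z$, centrality also gives
$$[u_i,t_1,\dots,t_j]^k\equiv[u_i,t_1,\dots,t_{j-1},t_j^k]\pmod{N_{j+1}}.$$
The right side has norm at most $2^j\rho$. So, for $j\ge1$, every element of $N_j$ is congruent modulo $N_{j+1}$ to an element of norm at most $2\cdot8^j\rho$. Consequently, every element of $N_1$ has norm at most $\Lambda\rho$, where $\Lambda=2\sum_{j=1}^{c}8^j$.

The elements $u_1,u_2$ are central modulo $N_1$, so $\alpha(w_m)\equiv\beta(w_m)\pmod{N_1}$ for all $m$. Lemma 6.1 now proves Theorem D(1).

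### The solvable case

Define iterated wreath products by
$$W_1=\langle t\rangle\cong\mathbb Z,\qquad W_{j+1}=\mathbb Z[W_j]\rtimes W_j.$$
Generate $W_{j+1}$ by the generators of $W_j$ together with the standard generator $e_j$ of the left module $\mathbb Z[W_j]$. Each $W_j$ is torsion-free and has derived length at most $j$. It acts freely on $\mathbb Z[W_j]\setminus\{0\}$, because translation by an element of infinite order preserves no finite nonempty set.

There is a nonzero element $c_j\in\mathbb Z[W_j]\cap W_{j+1}^{(j)}$. Indeed, by induction there is $1\ne g\in W_j^{(j-1)}$, and we can take $c_j=(g-1)^je_j$. In particular, $W_j$ has derived length exactly $j$.

For $m\ge1$, put
$$q_{1,m}=t^m,\qquad q_{j+1,m}=q_{j,m}\,c_j\,q_{j,m}^{-1}\in W_{j+1}.$$
For fixed $j$, these elements are distinct, by freeness of the actions.

**Claim.** For each $j\ge2$ there is $\Lambda_j$ such that
$$d(\alpha(q_{j,m}),\beta(q_{j,m}))\le\Lambda_j\rho(\alpha,\beta)$$
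for all $m$, all pseudonormed groups $K$ of derived length at most $j$, and all homomorphisms $\alpha,\beta:W_j\to K$.

*Proof.* We prove the assertion with index $j+1$, by induction on $j\ge1$. Let $K$ have derived length at most $j+1$. Then $A=K^{(j)}$ is an abelian normal subgroup containing $b=\beta(c_j)$. Put $h=\beta(q_{j,m})^{-1}\alpha(q_{j,m})$ and $\rho=\rho(\alpha,\beta)$. By bi-invariance,
$$d(\alpha(q_{j+1,m}),\beta(q_{j+1,m}))\le|c_j|\rho+\|[h,b]\|,$$
where $|c_j|$ is the word length in $W_{j+1}$. The commutator $[h,b]$ depends only on the coset $hA$.

If $j=1$, then $K/A$ is abelian, so $hA=u^mA$ with $u=\beta(t)^{-1}\alpha(t)$. In module notation,
$$[h,b]=(u^m-1)b=(u-1)(1+u+\dots+u^{m-1})b.$$
This is a single commutator with $u$, so its norm is at most $2\rho$.

If $j\ge2$, apply the inductive hypothesis to the induced maps $W_j\to K/A$, using the quotient pseudonorm. This gives
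$$\|[h,b]\|\le2\operatorname{dist}(h,A)\le2\Lambda_j\rho.$$
The claim follows. ∎

Now let $\Gamma=W_\ell$ and $w_m=q_{\ell,m}c_{\ell-1}$. By the claim, the inequality in Lemma 6.1 holds for every $K$ of derived length at most $\ell$. It remains to show that $(w_m)$ meets infinitely many conjugacy classes.

Conjugation in $W_\ell$ acts on $\mathbb Z[W_{\ell-1}]$ by left translations. So the finite set
$$\Sigma(b)=(\operatorname{supp}b)^{-1}\operatorname{supp}b$$
is a conjugacy invariant of $b\in\mathbb Z[W_{\ell-1}]$. Write $q_m=q_{\ell-1,m}$ and $Y=\operatorname{supp}c_{\ell-1}$, and fix $y\in Y$. In module notation, $w_m=(q_m+1)c_{\ell-1}$.

For all but finitely many $m$ we have $q_mY\cap Y=\varnothing$, and then $y^{-1}q_my\in\Sigma(w_m)$. The elements $y^{-1}q_my$ are distinct, so $\Sigma(w_m)$ takes infinitely many values. Lemma 6.1 proves Theorem D(2). ∎

## 7. Questions

1. Is every bi-invariant metric on every amenable group asymptotically abelian?
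2. For fixed $\ell\ge2$, do the separable normed groups of derived length at most $\ell$ have a solvable host of larger derived length?
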